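\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\bO}{{\bf 0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\sT}{{\sf T}}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\nopagebreak\noindent\ignorespaces}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A short proof of the unfolding of boundary Hopf bifurcations in three-dimensional Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Hopf bifurcation of a Filippov system takes place on a discontinuity surface, the resulting limit cycle touches the surface along a curve in parameter space. For three-dimensional systems, Simpson recently found the limiting traces and determinants of the two pieces of the Poincar\'e map at the end of this curve. We give a short proof of his theorem under its original hypotheses. The main observation is that sliding carries a point across the orbits of one vector field only in the direction of the other, and stops on an orbit that grazes. To first order it is therefore a projection. This yields the traces and determinants along the curve in terms of the monodromy matrix, whose limit is a matrix exponential. No sliding time, return time, or matrix entry is computed. The grazing curve is obtained directly from the classical Hopf bifurcation theorem, using only $C^3$ smoothness.
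\end{abstract}

\section{Introduction}
\label{sec:intro}

A model with a switch can change its behaviour through a classical bifurcation, or through the collision of an invariant set with the surface where switching occurs. With two parameters both can happen at once, and the points at which they do organise the bifurcation curves around them. We consider such points for Filippov systems \cite{DiBu08,Fi88}
\begin{equation}
\dot{X} = \begin{cases}
F_L(X;\nu,\eta), & H(X;\nu,\eta) < 0, \\
F_R(X;\nu,\eta), & H(X;\nu,\eta) > 0,
\end{cases}
\label{eq:F}
\end{equation}
with state $X \in \mathbb{R}^3$, real parameters $\nu$ and $\eta$, and discontinuity surface $\Sigma = \{ H = 0 \}$.

At a {\em boundary Hopf bifurcation} an equilibrium of $F_R$ lies on $\Sigma$ and has a pair of purely imaginary eigenvalues. Planar Filippov systems with this degeneracy are studied in \cite{DeDe11,DiPa08,GuSe11}, and continuous systems in \cite{SiKo09,SiMe08}. The Hopf cycle touches $\Sigma$ along a curve in the parameter plane, and when sliding is attracting this is a curve of grazing-sliding bifurcations. The Poincar\'e map then has two pieces. Their traces and determinants are the parameters of the border-collision normal form \cite{NuYo92,Si24}, which is used to predict the nearby dynamics.

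Simpson \cite[Theorem 2.1]{Si26} found the limits of these parameters at the boundary Hopf bifurcation. His proof blows up phase space, passes to real Jordan form, and factors the Poincar\'e map into a global map and a discontinuity map. The linear term of the discontinuity map, which goes back to di Bernardo {\em et al.}~\cite{DiKo02}, is rederived by comparing Taylor expansions of two flows. Both factors are then differentiated entry by entry. These calculations occupy three appendices. We know of no other proof.

Here we replace the calculations by one integral along the sliding segment. The orbits of $F_R$ are labelled by first integrals, and during sliding only the $F_L$-component of the motion alters the label. This fixes the direction in which the label moves. The distance it moves is fixed by the fact that sliding ends on a grazing orbit.

Several ingredients have precedents. The closest is a remark following Proposition B.1 of \cite{Si26}, that the coefficient in the discontinuity map is the only combination of $F_L$ and $F_R$ that sends points to the fold curve at first order. We use a constraint of this kind to derive the result, and never need the coefficient of $F_R$. Rank-one corrections to a monodromy matrix are familiar as saltation matrices \cite{Fi88,KoPa23}, although their usual derivation requires a transversal arrival at $\Sigma$. Measuring the distance from grazing by the minimum of $H$ along an orbit is standard \cite{DiBu08,FrNo97}, and our treatment of the pseudo-equilibrium is essentially that of \cite{DiNo08}.

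The hypotheses and the theorem are given in \S\ref{sec:thm}, the proof in \S\ref{sec:proof}, and a comparison with \cite{Si26} in \S\ref{sec:conc}. The only result of bifurcation theory that we quote is the Hopf bifurcation theorem. Appendix \ref{app:hopf} recalls why it holds with the stated smoothness in the presence of a second parameter.

\section{Statement of the main result}
\label{sec:thm}

We keep the hypotheses and notation of \cite{Si26}. The functions $F_L$, $F_R$, and $H$ are $C^3$ in $(X;\nu,\eta)$, and all statements are local.

\subsection{An equilibrium}

Let $X^*(\nu,\eta)$ be an equilibrium of $F_R$ with eigenvalues $\alpha \pm \ri \beta$ and $\gamma$, and put $H^*(\nu,\eta) = H(X^*(\nu,\eta);\nu,\eta)$. We assume
\begin{equation}
H^*(0,\eta) = 0, \qquad \alpha(\nu,0) = 0,
\label{eq:axes}
\end{equation}
for all small $\eta$ and $\nu$. Write $X_0$, $\beta_0$, and $\gamma_0$ for the values of $X^*$, $\beta$, and $\gamma$ at $(0,0)$, and let
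\begin{equation*}
u = \nabla H(X_0;0,0), \qquad d = F_L(X_0;0,0), \qquad M_R = \rD F_R(X_0;0,0).
\end{equation*}
Let $v$ and $w$ satisfy $M_R v = \gamma_0 v$, $w^\sT M_R = \gamma_0 w^\sT$, and $w^\sT v = 1$. Let $\chi_{\rm HB}$ be the first Lyapunov coefficient \cite{Ku04} of $F_R$ at $(X_0;0,0)$. The genericity conditions are
\begin{gather}
\beta_0 > 0, \qquad \gamma_0 \ne 0, \qquad
\frac{\partial \alpha}{\partial \eta}(0,0) > 0, \qquad \chi_{\rm HB} \ne 0,
\label{eq:genHopf} \\
u^\sT d > 0, \qquad \psi := \frac{\partial H^*}{\partial \nu}(0,0) > 0, \qquad
\text{$u$ is not a multiple of $w$}.
\label{eq:genSigma}
\end{gather}
In particular $M_R$ is invertible, so $X^*$ is $C^3$.

\subsection{Sliding motion and boundary equilibrium bifurcations}

For a vector field $F$ write $\cL_F H = \nabla H^\sT F$. Since $u^\sT d > 0$, we have $\cL_{F_L} H > 0$ near $X_0$. Filippov's sliding vector field can therefore be written as
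\begin{equation}
F_S = \frac{F_R + \sigma F_L}{1 + \sigma}, \qquad \text{where} \quad
\sigma = -\frac{\cL_{F_R} H}{\cL_{F_L} H}.
\label{eq:FS}
\end{equation}
The part of $\Sigma$ with $\sigma > 0$ is an attracting sliding region, on which orbits follow $F_S$. The part with $\sigma < 0$ is a crossing region.

The equilibrium $X^*$ is {\em admissible} if $H^* > 0$. A zero of $F_S$ on $\Sigma$ is a {\em pseudo-equilibrium}, and is admissible if $\sigma > 0$. The two meet at a boundary equilibrium bifurcation. This is called {\em persistence} when they are admissible on opposite sides of the bifurcation, and a {\em nonsmooth-fold} when they are admissible on the same side.

\subsection{Hopf bifurcations}
\label{sub:hopf}

Fix $q \ne \bO$ with $w^\sT q = 0$. Then $q$ and $M_R q$ span $w^\perp$, the invariant plane of $M_R$ for the eigenvalues $\pm \ri \beta_0$. We use the classical Hopf bifurcation theorem in its amplitude parametrisation, see \cite{CrRa77}, \cite[Chapter X]{DiVa95}, and Appendix \ref{app:hopf}. It concerns $F_R$ alone and reads as follows.

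\medskip
\noindent
{\em If $F_R$ is $C^3$, $\alpha(\nu,0) \equiv 0$, and \eqref{eq:genHopf} holds, then there are $C^2$ functions $h(r,\nu)$, $T(r,\nu)$, and $Y(\theta;r,\nu)$, defined for small $(r,\nu)$ and $\theta \in \mathbb{R}/2 \pi \mathbb{Z}$, such that
\begin{equation}
X(t) = X^*(\nu,\eta) + r Y \big( \tfrac{2 \pi t}{T(r,\nu)}; r, \nu \big), \qquad \eta = h(r,\nu),
\label{eq:cycle}
\end{equation}
solves $\dot{X} = F_R$. For small $(\nu,\eta)$, every periodic orbit near $X_0$ with period near $\frac{2 \pi}{\beta_0}$ is of this form with $r > 0$. Moreover,
\begin{gather}
T(0,0) = \frac{2 \pi}{\beta_0}, \qquad
Y(\theta;0,0) = q \cos \theta + \frac{1}{\beta_0} M_R q \sin \theta,
\label{eq:hopf1} \\
h(0,\nu) = \frac{\partial h}{\partial r}(0,\nu) = 0, \qquad
\kappa := \frac{\partial^2 h}{\partial r^2}(0,0) \text{ has the sign of } {-\chi_{\rm HB}}.
\label{eq:hopf2}
\end{gather}}

\noindent
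We call the orbits \eqref{eq:cycle} with $r > 0$ the {\em Hopf cycles}.

\subsection{Grazing-sliding bifurcations}

A Hopf cycle undergoes a {\em grazing-sliding bifurcation} if it lies in $H > 0$ except for one point $G \in \Sigma$, where
\begin{equation}
\cL_{F_R} H(G) = 0, \qquad \cL_{F_R}^2 H(G) > 0, \qquad \cL_{F_L} H(G) > 0,
\label{eq:fold}
\end{equation}
and if the minimum of $H$ over the cycle has non-zero derivative with respect to $\eta$. Points of $\Sigma$ satisfying \eqref{eq:fold} are visible folds, and orbits leave them by following $F_R$.

Take any small $C^3$ section $\Pi$ that lies in $H > 0$ and cuts the cycle transversally. The return map of \eqref{eq:F} on $\Pi$ has a piece $P_R$, which is the return map of $F_R$, and a piece $P_L$ for orbits that meet $\Sigma$. We write $\tau_L$, $\delta_L$ for the trace and determinant of $\rD P_L$ at the grazing cycle, and $\tau_R$, $\delta_R$ for those of $\rD P_R$. The derivative of $P_L$ is taken from the side on which $P_L$ applies, and its existence is shown in the proof.

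\subsection{Theorem statement}

\begin{theorem}[Simpson \cite{Si26}]
\label{th:main}
Let $F_L$, $F_R$, and $H$ be $C^3$, and suppose \eqref{eq:axes}--\eqref{eq:genSigma} hold. Then there is $\delta > 0$ for which \eqref{eq:F} has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi})}
\item
The segment $\nu = 0$, $|\eta| < \delta$ consists of boundary equilibrium bifurcations. They are of persistence type if $u^\sT M_R^{-1} d < 0$, and are nonsmooth-folds if $u^\sT M_R^{-1} d > 0$.
\item
The segment $\eta = 0$, $0 < \nu < \delta$ consists of Hopf bifurcations. They are supercritical if $\chi_{\rm HB} < 0$, and subcritical if $\chi_{\rm HB} > 0$.
\item
There is a unique $C^2$ function $\phi_{\rm GS} : [0,\delta) \to \mathbb{R}$ such that the Hopf cycle undergoes a grazing-sliding bifurcation at $\eta = \phi_{\rm GS}(\nu)$ for each $0 < \nu < \delta$. It satisfies $\phi_{\rm GS}(0) = \phi_{\rm GS}'(0) = 0$ and ${\rm sgn}(\phi_{\rm GS}''(0)) = -{\rm sgn}(\chi_{\rm HB})$.
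\end{enumerate}
Along the curve $\eta = \phi_{\rm GS}(\nu)$ we have $\delta_L = 0$, and as $\nu \to 0^+$,
\begin{equation}
\tau_L \to \lambda + (1 - \lambda) \frac{u^\sT v w^\sT d}{u^\sT d}, \qquad
\tau_R \to \lambda + 1, \qquad
\delta_R \to \lambda,
\label{eq:limits}
\end{equation}
where $\lambda = \re^{2 \pi \gamma_0 / \beta_0}$.
\end{theorem}

\section{Proof of the main result}
\label{sec:proof}

There are four steps. Steps 1 and 2 establish items 1--3 by the implicit function theorem. Step 3 shows that sliding acts as a projection, and expresses the traces and determinants in terms of the monodromy matrix. Step 4 takes the limit.

\begin{proof}[Proof of Theorem \ref{th:main}]~
\myStep{1}{The boundary equilibrium and Hopf bifurcations.}
By \eqref{eq:axes} and $\psi > 0$, the sign of $H^*$ is that of $\nu$. So $X^*$ is admissible exactly when $\nu > 0$. The conditions \eqref{eq:genHopf} and the sign of the Lyapunov coefficient persist along $\eta = 0$ for small $\nu$, so item 2 follows from the Hopf bifurcation theorem.

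Pseudo-equilibria are the points of $\Sigma$ at which $F_R + s F_L = \bO$ for some small $s$, since multiplying this equation by $\nabla H^\sT$ forces $s = \sigma$. As $M_R$ is invertible, the equation has a unique local solution $\hat{X}(s,\nu,\eta)$, with $\hat{X}(0,\nu,\eta) = X^*(\nu,\eta)$ and $\frac{\partial \hat{X}}{\partial s}(0,0,0) = -M_R^{-1} d$. The function $s \mapsto H(\hat{X};\nu,\eta)$ equals $H^*$ at $s = 0$ and has slope close to $-u^\sT M_R^{-1} d$. If this number is non-zero, the function has exactly one small zero, whose sign is that of $\nu \, u^\sT M_R^{-1} d$. The pseudo-equilibrium is admissible when this sign is positive, which gives item 1.

\myStep{2}{The grazing curve.}
On the cycle \eqref{eq:cycle} we have $H = H^* + r K$, where
\begin{equation*}
K(\theta;r,\nu) = \int_0^1 \nabla H(X^* + s r Y;\nu,\eta)^\sT Y \,ds, \qquad \eta = h(r,\nu),
\end{equation*}
is $C^2$. By \eqref{eq:hopf1}, $K(\theta;0,0) = u^\sT Y(\theta;0,0)$ is a sinusoid. Its amplitude $A$ is positive, because $q$ and $M_R q$ span $w^\perp$ and $u$ is not a multiple of $w$. Hence for small $(r,\nu)$ the function $K$ has a unique minimiser $\theta^*(r,\nu)$, which is non-degenerate and $C^1$ in $(r,\nu)$. The minimum value $m(r,\nu)$ is $C^2$, because its gradient is the $C^1$ function $(\nabla_{r,\nu} K)(\theta^*;r,\nu)$.

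For $r > 0$, the minimum of $H$ over the cycle is thus given by the $C^2$ function
\begin{equation*}
H_{\min}(r,\nu) = H^*(\nu,h(r,\nu)) + r m(r,\nu) = \psi \nu - A r + O(r^2 + \nu^2).
\end{equation*}
Its zeros near $(0,0)$ form a $C^2$ curve $r = \rho(\nu) = \frac{\psi}{A} \nu + O(\nu^2)$, and $\rho(\nu) > 0$ for $\nu > 0$. So the only candidate for the grazing curve is the $C^2$ function
\begin{equation}
\phi_{\rm GS}(\nu) = h(\rho(\nu),\nu) = \frac{\kappa \psi^2}{2 A^2} \,\nu^2 + o(\nu^2),
\label{eq:phi}
\end{equation}
where we have used \eqref{eq:hopf2}. It has the required derivatives at $\nu = 0$.

On this curve, with $\nu > 0$, the cycle meets $\Sigma$ only at the point $G$ with $\theta = \theta^*$. This point satisfies \eqref{eq:fold} because the minimum is non-degenerate and $\cL_{F_L} H > 0$ near $X_0$. Also $\frac{\partial H_{\min}}{\partial r} = -A + o(1)$ and $\frac{\partial h}{\partial r} = (\kappa + o(1)) r$ are non-zero, so the minimum has non-zero derivative with respect to $\eta$. This proves item 3.

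\myStep{3}{Sliding as a projection.}
Fix a small $\nu > 0$, set $\eta = \phi_{\rm GS}(\nu)$, and omit the parameters. Let $\varphi_t$ be the flow of $F_R$, and let $\Phi = \rD \varphi_T(G)$ be the monodromy matrix of the grazing cycle. Use coordinates $x \in \mathbb{R}^2$ on $\Pi$ with the cycle at $x = \bO$.

For $X$ near $G$, let $p(X) \in \mathbb{R}^2$ be the point at which the backward $F_R$-orbit of $X$ first meets $\Pi$. Then $p$ is a $C^3$ submersion with $\rD p \,F_R \equiv \bO$, so $B = \rD p(G)$ is onto and its kernel is spanned by $F_R(G)$. Differentiating $P_R \circ p = p \circ \varphi_T$ at $G$ gives
\begin{equation}
\rD P_R(\bO) B = B \Phi.
\label{eq:DPR}
\end{equation}

By \eqref{eq:fold}, the $F_R$-orbit of a small $x \in \Pi$ crosses the surface $\cL_{F_R} H = 0$ transversally near $G$, and there $H$ takes its least value over one revolution. Call this value $J(x)$. Then $J$ is $C^1$, $J(\bO) = 0$, and $P_L$ applies where $J \le 0$. The functions $J \circ p$ and $H$ agree on the surface $\cL_{F_R} H = 0$, and at $G$ both have derivative zero in the transverse direction $F_R(G)$. So they have the same gradient at $G$. With $c = \nabla J(\bO)$ and $b = B F_L(G)$, this gives
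\begin{equation}
c^\sT B = \nabla H(G)^\sT, \qquad c^\sT b = \cL_{F_L} H(G) > 0.
\label{eq:c}
\end{equation}

Now let $x \to \bO$ with $J(x) \le 0$. The orbit of $x$ reaches $\Sigma$ with $\cL_{F_R} H \le 0$, at a point that tends to $G$ because the cycle meets $\Sigma$ nowhere else. Since $F_S(G) = F_R(G)$, \eqref{eq:fold} shows that near $G$ the function $\cL_{F_R} H$ increases along $F_S$ at a rate bounded away from zero. The orbit therefore slides for a time $o(1)$, stays within $o(1)$ of $G$, and leaves $\Sigma$ at a visible fold. If $y$ is the value of $p$ at this fold, then
\begin{equation}
P_L(x) = P_R(y), \qquad J(y) = 0.
\label{eq:y}
\end{equation}

At the start of the sliding segment $p = x$. Integrating along the segment, and using \eqref{eq:FS} and $\rD p \,F_R \equiv \bO$, we obtain
\begin{equation}
y - x = \int \frac{\sigma}{1 + \sigma} \,\rD p \,F_L \,dt = \ell \,\big( b + o(1) \big),
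\qquad \text{where} \quad \ell = \int \frac{\sigma}{1 + \sigma} \,dt.
\label{eq:key}
\end{equation}
The second equality holds because $\sigma \ge 0$ and $\rD p \,F_L = b + o(1)$ uniformly on the segment. There is no need to evaluate the integral $\ell$, since
\begin{equation*}
0 = J(y) = c^\sT x + \ell \,c^\sT b + o(\| x \| + \ell).
\end{equation*}
As $c^\sT b > 0$, this gives first $\ell = O(\| x \|)$, and then $\ell = -\frac{c^\sT x}{c^\sT b} + o(\| x \|)$. So by \eqref{eq:y} and \eqref{eq:key}, $P_L$ is differentiable at $\bO$, with
\begin{equation}
\rD P_L(\bO) = \rD P_R(\bO) \left( I - \frac{b c^\sT}{c^\sT b} \right).
\label{eq:DPL}
\end{equation}
This derivative is uniquely determined because $c \ne \bO$, so that the set $J \le 0$ is tangent to a half-plane.

The last factor in \eqref{eq:DPL} is a projection that annihilates $b \ne \bO$, hence $\delta_L = 0$. By \eqref{eq:DPR}, $\rD P_R(\bO)$ represents $\Phi$ modulo the vector $F_R(G)$, which $\Phi$ fixes. By \eqref{eq:DPR} and \eqref{eq:c}, $c^\sT \rD P_R(\bO) b = \nabla H(G)^\sT \Phi F_L(G)$. Therefore
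\begin{equation}
\tau_R = {\rm trace}(\Phi) - 1, \qquad
\delta_R = \det(\Phi), \qquad
\tau_L = \tau_R - \frac{\nabla H(G)^\sT \Phi F_L(G)}{\nabla H(G)^\sT F_L(G)}.
\label{eq:exact}
\end{equation}

\myStep{4}{The limit $\nu \to 0^+$.}
The identities \eqref{eq:exact} are exact for each $\nu$, so no uniformity in $\nu$ is required of the estimates in Step 3. As $\nu \to 0^+$, the grazing cycle shrinks to $X_0$ and its period tends to $\frac{2 \pi}{\beta_0}$. Thus $\nabla H(G) \to u$, $F_L(G) \to d$, and the coefficient matrix $\rD F_R$ of the variational equation along the cycle tends uniformly to $M_R$. Hence
\begin{equation*}
\Phi \to \re^{2 \pi M_R / \beta_0} = I + (\lambda - 1) v w^\sT,
\end{equation*}
where the equality holds because both sides fix $w^\perp$ pointwise and multiply $v$ by $\lambda$. By \eqref{eq:exact}, $\tau_R \to \lambda + 1$, $\delta_R \to \lambda$, and
\begin{equation*}
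\tau_L \to \lambda + 1 - \frac{u^\sT d + (\lambda - 1) u^\sT v w^\sT d}{u^\sT d},
\end{equation*}
which is \eqref{eq:limits}.
\end{proof}

\section{Summary and discussion}
\label{sec:conc}

The limits \eqref{eq:limits} come from two facts. Near grazing, sliding is to first order a projection along $F_L$, provided displacements along $F_R$ are ignored. Near the Hopf bifurcation, one revolution is close to the linear map $I + (\lambda - 1) v w^\sT$.

The proof is shorter than that of \cite{Si26} because it never asks where a point is along its $F_R$-orbit. The evolution times computed in Appendices A and B of \cite{Si26}, and the $F_R$-term of the discontinuity map, keep track of this position, and the map $p$ discards it. In exchange, Step 3 bounds the remainder in $P_L$ only by $o(\| x \|)$, whereas the expansions in \cite{DiKo02,Si26} give $O(\| x \|^{3/2})$. The sharper bound is not part of Theorem \ref{th:main}.

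The proof also relies on less. In \cite{Si26} the smoothness of the grazing curve is taken from work on continuous systems, in particular \cite{SiKo09}, where it is obtained by centre manifold reduction for $C^6$ vector fields (Theorem 5.4 in the arXiv version). Step 2 needs no reduction and works at the stated smoothness $C^3$.

Finally, Step 3 uses neither the dimension of phase space nor the smallness of the cycle. So \eqref{eq:DPL} and \eqref{eq:exact} hold for any periodic orbit in $\mathbb{R}^n$ that touches $\Sigma$ at a single point satisfying \eqref{eq:fold}.

\appendix

\section{The smoothness of the family of Hopf cycles}
\label{app:hopf}

The Hopf bifurcation theorem is usually stated with one parameter, and often with more derivatives than we assume. Here we recall the standard rescaling argument to confirm the form quoted in \S\ref{sub:hopf}. Nothing in this appendix is new, see \cite{ChLo05,CrRa77,DiVa95}.

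The substitution $X = X^* + r Y$ turns $\dot{X} = F_R$ into
\begin{equation}
\dot{Y} = \int_0^1 \rD F_R(X^* + s r Y;\nu,\eta) Y \,ds.
\label{eq:scaled}
\end{equation}
This system is $C^2$ in $(Y,r,\nu,\eta)$, and linear when $r = 0$. Let $\Psi_t$ be its flow, put $T_0 = \frac{2 \pi}{\beta_0}$, and consider the equation
\begin{equation*}
\Psi_T(q + \zeta v) - (q + \zeta v) = \bO.
\end{equation*}
It holds at $(T,\eta,\zeta) = (T_0,0,0)$ when $r = \nu = 0$. There the derivatives of the left-hand side with respect to $T$ and $\zeta$ are $M_R q$ and $(\lambda - 1) v$. For $r = 0$, the flow on the invariant plane of $N = \rD F_R(X^*)$ is $\re^{\alpha t} \big( \cos(\beta t) I + \frac{1}{\beta} \sin(\beta t) (N - \alpha I) \big)$. So the derivative with respect to $\eta$ is
\begin{equation*}
T_0 \left( \frac{\partial \alpha}{\partial \eta} \,q + \frac{1}{\beta_0} \frac{\partial \beta}{\partial \eta} \,M_R q \right)
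\end{equation*}
plus a multiple of $v$ due to the movement of this plane. These three vectors are independent by \eqref{eq:genHopf}. The implicit function theorem gives $T$, $\eta = h$, and $\zeta$ as $C^2$ functions of $(r,\nu)$, and $Y = \Psi_{\theta T / 2 \pi}(q + \zeta v)$ then satisfies \eqref{eq:cycle} and \eqref{eq:hopf1}.

Conversely, a small periodic orbit with period near $T_0$, once centred at $X^*$ and scaled to unit size, is close to a periodic orbit of $\dot{Y} = M_R Y$, that is, to an ellipse in $w^\perp$. It therefore contains a point $X^* + r (q + \zeta v)$ with $r > 0$ and $\zeta$ both small, and so belongs to the family.

For each fixed $\nu$, \eqref{eq:hopf2} is the classical statement that $\eta$ is asymptotically proportional to the square of the amplitude, with sign opposite to that of the Lyapunov coefficient \cite{Ku04}. It needs no extra smoothness. Indeed, by \eqref{eq:scaled}, the first two $r$-derivatives of $h$ at $r = 0$ are unchanged when $F_R(X^*(\nu,\eta) + W;\nu,\eta)$ is replaced by its cubic Taylor polynomial in $(W,\eta)$, and so is the Lyapunov coefficient.

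\end{document}
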